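\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\F{\mathcal F}
\def\Ff{\mathcal F_{\rm fin}}
\def\M{\mathcal M}
\def\Op{\operatorname{Op}}
\def\inv{\operatorname{inv}}
\def\Tr{\operatorname{Tr}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{The Wick formula and the von Neumann algebra of type D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Wick formula of type D from polynomials to the von Neumann algebra generated by the Gaussian operators of type D. For $2\le d<\infty$ generators this algebra is the direct sum of the $q$-Gaussian factor and finitely many copies of $\B(\ell^2)$, and for small $q$ the type I part appears at $|q|d\approx1$. For infinitely many generators and $q\ne0$ it consists of all bounded operators.
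\end{abstract}

\section{Introduction}
The $q$-Gaussian operators $X(x)$ of Bo\.zejko and Speicher \cite{BS91,BS94} come from the Coxeter groups of type A. With at least two generators they generate a II$_1$ factor $(\Gamma_q,\tau)$ \cite{Ric05}, which is not injective \cite{Nou04} and has the weak$^*$ complete metric approximation property \cite{Avs,Was}. Bo\.zejko, Ejsmont and Hasebe constructed analogues of type B in \cite{BEH15} and of type D in \cite{BEH}. The main theorem of \cite{BEH} computes the vacuum state $\varphi$ on products of Gaussian operators of type D:
\begin{equation}\label{wick}
\varphi(G(x_1)\cdots G(x_n))=\sum_{(\pi,f)\in\mathcal P_2^D(n)}q^{{\rm cr}(\pi)+2{\rm cnp}(\pi,f)}\prod_{\substack{\{i<j\}\in\pi\\ f(\{i<j\})=1}}\la x_i,x_j\ra\prod_{\substack{\{i<j\}\in\pi\\ f(\{i<j\})=-1}}\la x_i,\overline x_j\ra .
\end{equation}
The sum runs over pair partitions of type D, and ${\rm cr}$ and ${\rm cnp}$ count crossings and covered negative pairs. Let $\M$ be the von Neumann algebra generated by the $G(x)$, with $x$ in a real Hilbert space of dimension $d\ge2$. It is deduced from \eqref{wick} in \cite{BEH} that $\varphi$ is not a trace when $q\neq0$. The first open problem there asks for the type of $\M$, and whether it is a factor, is injective, has the completely bounded approximation property and has the vacuum as a separating vector.

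Later papers extend the moment formulas of type B to Poisson operators and to a double Fock space \cite{Ejs,BE,EH}. We know of no further result on $\M$ for $q\ne0$. The closest one concerns the $t$-Gaussian operators, which are finite rank perturbations of a semicircular family. Ricard \cite{Ric06} proved that $d$ of them generate $L(\mathbb F_d)$ if $\frac d{d+\sqrt d}\le t\le\frac d{d-\sqrt d}$ and $L(\mathbb F_d)\oplus\B(\ell^2)$ otherwise. Related algebras are treated in \cite{Wys06,CLR}.

Our aim is to replace \eqref{wick} by a formula valid on all of $\M$. For every $q\in(-1,1)$, every involution $x\mapsto\overline x$ and $2\le d<\infty$ we prove that
\begin{equation}\label{intro}
\M\cong\Gamma_q\oplus\B(\ell^2)^{\oplus m},\qquad
\varphi(T_0\oplus T_1\oplus\dots\oplus T_m)=\tau\big(w(X)^{-1}T_0\big)+\sum_{k=1}^m\Tr(\varrho_kT_k).
\end{equation}
Here $m$ is finite, the $\varrho_k$ have finite rank, and $w$ is an entire noncommutative power series given by an explicit recursion. The algebra $\M$ is a factor exactly when the vacuum is separating, and we characterize this case by the growth of the sums \eqref{wick}. If $d=\infty$ and $q\ne0$, then $\M$ is the algebra of all bounded operators. These results answer the five questions above.

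The paper is arranged as follows. In Section \ref{s2} we compare the Fock spaces of type A and D. In Section \ref{s3} we invert the Wick formula, that is, we express $\tau$ through the operators of type D, and we construct $w$. The main theorem is in Section \ref{smain}, after a division lemma for $w$ in Section \ref{sdiv}. In Section \ref{strans} we locate the transition: if $q\to0$ and $|q|d\to\lambda\in[0,\infty)$, then eventually
\[
\M\cong\Gamma_q\quad(\lambda<1),\qquad \M\cong\Gamma_q\oplus\B(\ell^2)\quad(\lambda>1),
\]
and in the second case the vacuum mass of $\B(\ell^2)$ tends to $1-\lambda^{-2}$. Section \ref{sinf} treats $d=\infty$.

From \cite{Ric06} we take the strategy of representing the trace by a vector $w(G)\Omega$ and then studying $\ker w(G)$. There $w$ is a quadratic polynomial whose spectrum can be computed, which is not available here. Our series converge because of factors $q^{j(j-1)/2}$, the mechanism found by Miyagawa and Speicher for the dual system of the $q$-Gaussians \cite{MS}. The series $w$ plays the part of the squared modulus of the Jost function of a Jacobi matrix \cite{DS}.

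We do not prove that $m\le1$ for all parameters. This question is listed at the end.

\section{Fock spaces of type A and D}\label{s2}

\subsection{Fock space of type A}
Let $-1<q<1$, with $0^0=1$. Let $H$ be the complexification of a real Hilbert space $H_\R$ with orthonormal basis $(e_i)$ and dimension $d\geq2$. We assume $d<\infty$ until Section \ref{sinf}. Inner products are linear on the right.

Let $\Ff=\C\Omega\oplus\bigoplus_{n\ge1}H^{\otimes n}$ be the algebraic Fock space, with its undeformed inner product $\la\cdot,\cdot\ra_0$, number operator $N$ and vacuum projection $P_\Omega$. We write $\xi_n$ for the component of $\xi$ in $H^{\otimes n}$. Put $P_n=\sum_{\sigma\in S(n)}q^{\ell(\sigma)}\sigma$, where $\ell$ is the Coxeter length, and let $\F$ be the completion of $\Ff$ for $\la\xi,\eta\ra=\sum_n\la\xi_n,P_n\eta_n\ra_0$. Unmarked norms and adjoints refer to this inner product.

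The creation operators are $a_i^*\xi=e_i\otimes\xi$ and $r^*(x)\xi=\xi\otimes x$. Their adjoints $a_i$ and $r(x)$ contract the $k$th letter from the left, respectively from the right, with weight $q^{k-1}$. Put $r_j=r(e_j)$ and $X_i=a_i+a_i^*$. Then
\begin{equation}\label{comm}
a_ia_j^*-qa_j^*a_i=\delta_{ij},\qquad [a_i,r_j^*]=\delta_{ij}q^N,\qquad [a_i,r_j]=0 .
\end{equation}
For $I\subset\{1,\dots,n\}$ let $x_I$ be the ordered tensor product of the $x_i$, $i\in I$, and let $\inv(I)=\#\{(i,j):i\in I,\ j\notin I,\ i<j\}$. Set $b=(1-|q|)^{-1}$ and $C_q=\prod_{k\ge1}(1-|q|^k)^{-1}$. We use the following known facts.
\begin{enumerate}[({A}1)]
\item There is $\omega=\omega(q)\in(0,1]$, tending to $1$ as $q\to0$, such that $\omega(1\otimes P_{n-1})\le P_n\le b(1\otimes P_{n-1})$. The same holds with $P_{n-1}\otimes1$ \cite{BS91,Boz98}.
\item Concatenation from the Hilbert tensor product of the subspaces $H^{\otimes k},H^{\otimes n}\subset\F$ to $H^{\otimes(k+n)}$ has norm at most $C_q^{1/2}$. Its adjoint is $x_1\otimes\dots\otimes x_{k+n}\mapsto\sum_{|I|=n}q^{\inv(I)}x_{I^c}\otimes x_I$ \cite{Boz99,Nou04}.
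\item Each $\xi\in\Ff$ equals $W_\xi(X)\Omega$ for a unique noncommutative polynomial $W_\xi$. For $\xi=e_{i_1}\otimes\dots\otimes e_{i_n}$ we have $W_\xi(X)=\sum_Iq^{\inv(I)}\prod_{k\notin I}a^*_{i_k}\prod_{k\in I}a_{i_k}$, with ordered products \cite{BKS97}. For $\xi\in H^{\otimes n}$ we have $\|W_\xi(X)\|\le C_q^{3/2}(n+1)\|\xi\|$ \cite{Boz99}.
\item The vacuum state $\tau$ is a faithful trace on $\Gamma_q=\{X_i\}''$, so that $\F=L^2(\Gamma_q,\tau)$. The distribution of $X_i$ has a density, so $X_i$ has no eigenvalue \cite{BS94,BKS97}.
\end{enumerate}

\subsection{Fock space of type D}
Fix a selfadjoint complex linear involution $x\mapsto\overline x$ of $H$. It need not preserve $H_\R$. The Coxeter group $D(n)$ acts on $H^{\otimes n}$. Its generators are the adjacent transpositions and the map which exchanges the last two letters and applies the involution to both. Put $\widehat P_n=\sum_{\sigma\in D(n)}q^{\ell(\sigma)}\sigma$ and $\la\xi,\eta\ra_D=\sum_n\la\xi_n,\widehat P_n\eta_n\ra_0$. The operator $\widehat P_n$ is positive and injective, and is the identity for $n\le1$.

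Let $d_q^*(x)\xi=x\otimes\xi$, let $d_q(x)$ be its adjoint for $\la\cdot,\cdot\ra_D$, and put $G(x)=d_q(x)+d_q^*(x)$ and $G_i=G(e_i)$. Let $\M$ be the von Neumann algebra generated by the $G_i$ and $\varphi$ its vacuum state. The vectors $P(G)\Omega$, with $P$ a polynomial, fill $\Ff$, and $P(G)\Omega$ determines $P$.

Let $J$ apply the involution to the last letter of a tensor, with $J\Omega=0$. By \cite[Section 3]{BEH}, $J$ is selfadjoint for $\la\cdot,\cdot\ra_D$ and
\begin{gather}
d_q(e_i)=a_i+Jc_i,\qquad G_i=X_i+Jc_i,\qquad\text{where } c_i=q^Nr(\overline e_i),\label{G}\\
\widehat P_n=(1\otimes\widehat P_{n-1})\widehat R_n,\qquad \widehat R_n\xi=\sum_ie_i\otimes d_q(e_i)\xi,\qquad\|\widehat R_n\|_0\le2b.\label{R}
\end{gather}
On $H^{\otimes n}$, $n\ge1$, the operator $J$ commutes with $d_q^*(x)$. Taking adjoints, $J$ commutes with $G_i$ on $H^{\otimes n}$ for $n\ge2$. Together with a direct check on $\Omega$ and on $H$, this gives
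\begin{equation}\label{GJ}
G_iJ=JX_i+c_i-|\overline e_i\ra\la\Omega| ,
\end{equation}
where $|\xi\ra\la\Omega|$ is the operator $\eta\mapsto\la\Omega,\eta\ra\xi$.

\subsection{Comparison of the norms}
\begin{proposition}\label{equiv}
The operator $\Pi=\bigoplus_nP_n^{-1}\widehat P_n$, which satisfies $\la\xi,\eta\ra_D=\la\xi,\Pi\eta\ra$, is bounded and invertible on $\F$. As $q\to0$, $\|\Pi-1\|\to0$ uniformly in $d$ and in the involution.
\end{proposition}
\begin{proof}
Put $\Pi_n=P_n^{-1}\widehat P_n$ and $R_n\xi=\sum_ie_i\otimes a_i\xi$, so that $P_n=(1\otimes P_{n-1})R_n$. Let $\|\cdot\|'$ be the norm defined by $1\otimes P_{n-1}$. By (A1) we have $\|R_n^{-1}\|'\le1/\omega$, $\|J\|^2\le b/\omega$ and $\sum_i\|r(\overline e_i)\xi\|^2\le b\|\xi\|^2$. Hence
\[
\big(\|(\widehat R_n-R_n)\xi\|'\big)^2=\sum_i\|Jc_i\xi\|^2\le\frac{b^3}\omega q^{2(n-1)}(\|\xi\|')^2 ,
\]
and $\|\widehat R_nR_n^{-1}-1\|'\le\epsilon_n:=(b/\omega)^{3/2}|q|^{n-1}$.

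The positive operator $\Pi_n=R_n^{-1}(1\otimes\Pi_{n-1})\widehat R_n$ is similar to $(1\otimes\Pi_{n-1})\widehat R_nR_n^{-1}$. Comparing spectral radii, we get $\|\Pi_n\|\le(1+\epsilon_n)\|\Pi_{n-1}\|$, and $\|\Pi_n^{-1}\|\le(1-\epsilon_n)^{-1}\|\Pi_{n-1}^{-1}\|$ when $\epsilon_n<1$. Each $\Pi_n$ is invertible, $\Pi_1=1$, and $\sum_{n\ge2}\epsilon_n$ is finite and tends to $0$ with $q$. Both claims follow.
\end{proof}
Thus $\F$ is also the completed Fock space of type D, with an equivalent norm.

\section{Inverse Wick formula}\label{s3}

\subsection{Normally ordered operators}
For a linear map $\kappa:\Ff\to\Ff$ define
\[
\Op(\kappa)(x_1\otimes\dots\otimes x_n)=\sum_{I\subset\{1,\dots,n\}}q^{\inv(I)}x_{I^c}\otimes\kappa(x_I).
\]
Define $\Op'(\kappa)$ in the same way, with the additional factor $q^{|I^c|}$ in each term. Let $p\Omega=\Omega$ and
\[
p(x_1\otimes\dots\otimes x_n)=(-1)^nq^{n(n+1)/2}x_n\otimes\dots\otimes x_1 .
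\]

\begin{lemma}\label{op}
On $\Ff$ we have, for $\alpha\in\Ff$,
\[
[\Op(\kappa),X_i]=\Op'(\kappa a_i^*-a_i\kappa),\quad \Op(\kappa)c_i=\Op'(\kappa c_i),\quad\Op'(p(\cdot)\otimes\alpha)=|\alpha\ra\la\Omega| .
\]
\end{lemma}
\begin{proof}
In $\Op(\kappa)a_i^*$ the new first letter lies either in $I^c$ or in $I$. In the second case it adds $|I^c|$ to $\inv(I)$. Hence $\Op(\kappa)a_i^*=a_i^*\Op(\kappa)+\Op'(\kappa a_i^*)$.

Next, $a_i(x_{I^c}\otimes\eta)=a_ix_{I^c}\otimes\eta+q^{|I^c|}x_{I^c}\otimes a_i\eta$. Contracting $k\in I^c$ in the first term has total weight $q^{k-1}$ times the weight of $I$ in the word with $k$ deleted. Hence $a_i\Op(\kappa)=\Op(\kappa)a_i+\Op'(a_i\kappa)$, and the first identity follows.

For the second identity, consider the term in which the $k$th letter is contracted with $\overline e_i$ and a set $I'\not\ni k$ is passed to $\kappa$. On both sides its weight is $q^{n-1}q^{n-k}$ times the weight of $I'$ in the word with $k$ deleted.

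For the third, let $n\ge1$ and $I\subset\{1,\dots,n-1\}$ with $|I|=k$. In $\Op'(p)$ the sets $I$ and $I\cup\{n\}$ give the same tensor with opposite signs, and both have the exponent $\inv(I)+n-k+k(k+1)/2$. So $\Op'(p)=P_\Omega$.
\end{proof}

\subsection{Recursive formula and norm estimate}
For $\iota\in\{0,1\}$ there is a unique linear map $Z_\iota$ on $\Ff$ such that
\begin{equation}\label{Z}
Z_\iota\Omega=\delta_{0\iota}\Omega,\qquad Z_\iota G_i-X_iZ_\iota=\delta_{i\iota}P_\Omega\qquad(1\le i\le d).
\end{equation}
The main one is $U:=Z_0$, which sends $P(G)\Omega$ to $P(X)\Omega$. In this notation \eqref{wick} computes $\la\Omega,U^{-1}\,\cdot\,\ra$, and we now compute $U$.

Put $\alpha_i^\pm=\pm\overline e_i$ if $\iota=0$, and $\alpha_i^\pm=(\delta_{i1}\pm\la e_1,\overline e_i\ra)\Omega$ if $\iota=1$. Define $\kappa^\pm$ by
\begin{equation}\label{rec}
\kappa^\pm\Omega=\delta_{0\iota}\Omega,\qquad\kappa^\pm(e_i\otimes\xi)=a_i\kappa^\pm\xi\mp\kappa^\pm c_i\xi+p\xi\otimes\alpha_i^\pm .
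\end{equation}
Let $\kappa=(\kappa^++\kappa^-)/2$, and let $\kappa_{k,n}:H^{\otimes n}\to H^{\otimes k}$ be its components. By induction they vanish for $k>n$, and for $\iota=0$ also when $n-k$ is odd.

\begin{theorem}\label{inverse}
We have $Z_\iota=\Op(\kappa)$. With $j=\lceil(k+n)/2\rceil$,
\begin{equation}\label{est}
\|\Op(\kappa_{k,n})\|\le2C_q\Big(\frac{2b^2\sqrt d}\omega\Big)^j|q|^{j(j-1)/2}.
\end{equation}
In particular $U$ and $Z_1$ are bounded on $\F$.
\end{theorem}
\begin{proof}
Write $Z=Z_\iota$. By \eqref{G} and \eqref{Z}, $[Z,X_i]=-ZJc_i+\delta_{i\iota}P_\Omega$. Multiplying \eqref{Z} by $J$ on the right and using \eqref{GJ} gives $[ZJ,X_i]=-Zc_i+|Z\overline e_i\ra\la\Omega|$. Thus $Z^\pm=Z(1\pm J)$ satisfies
\[
[Z^\pm,X_i]=\mp Z^\pm c_i+|\alpha_i^\pm\ra\la\Omega|,\qquad Z^\pm\Omega=\delta_{0\iota}\Omega .
\]
These equations determine $Z^\pm$ by induction on the degree. By Lemma \ref{op} and \eqref{rec}, $\Op(\kappa^\pm)$ satisfies them too. Hence $Z=\Op(\kappa)$.

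Let $\mu_{k,n}=\|\kappa^\pm_{k,n}\|_0$ and $l=\lfloor(n-k)/2\rfloor$, so that $n=j+l$ and $l\le j$. We claim that
\[
\mu_{k,n}\le2(2b\sqrt d)^l|q|^{j(j-1)/2}.
\]
This is clear for $n=0$. If $l=0$ and $n\ge1$, only the last term of \eqref{rec} contributes. It has norm at most $2|q|^{n(n-1)/2}$, and $j=n$. If $l\ge1$, only the first two terms contribute. We have $\|a_i\|_0\le b$, and $\|c_i\|_0\le b|q|^{n-2}$ on $H^{\otimes(n-1)}$. Also $\sum_i\|\xi^{(i)}\|_0\le\sqrt d\,\|\sum_ie_i\otimes\xi^{(i)}\|_0$. So
\[
\mu_{k,n}\le b\sqrt d\,\big(\mu_{k+1,n-1}+|q|^{n-2}\mu_{k,n-2}\big).
\]
The two terms on the right have parameters $(j,l-1)$ and $(j-1,l-1)$, and $n-2\ge j-1$. The claim follows by induction on $l$.

By (A1), $\|\kappa_{k,n}\|\le(b/\omega)^j\|\kappa_{k,n}\|_0$. By (A2), $\|\Op(\kappa_{k,n})\|\le C_q\|\kappa_{k,n}\|$. This proves \eqref{est}. At most $2(j+1)$ pairs $(k,n)$ have a given $j$, so the bounds are summable.
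\end{proof}

\begin{example}\label{low}
For $\iota=0$ the recursion gives $\kappa^\pm x=\pm\overline x$ and $\kappa^\pm(e_i\otimes x)=\mp q\,x\otimes\overline e_i$ for $x\in H$. Hence $\Op(\kappa_{0,0})=1$, $\kappa_{1,1}=\kappa_{0,2}=\kappa_{2,2}=0$, and
\begin{align*}
\kappa_{1,3}(e_i\otimes x\otimes x')&=-q\la e_i,\overline{x'}\ra\overline x-q^2\la e_i,\overline x\ra\overline{x'},\\
\kappa_{0,4}(e_h\otimes e_i\otimes x\otimes x')&=-q\la e_h,\overline x\ra\la e_i,\overline{x'}\ra-q^2\la e_h,\overline{x'}\ra\la e_i,\overline x\ra .
\end{align*}
So $\|\kappa_{1,3}\|_0\le2|q|\sqrt d$ and $|q|(1-|q|)d\le\|\kappa_{0,4}\|_0\le|q|(1+|q|)d$. All other components have $j\ge3$.
\end{example}

\subsection{The series $w$}
For a power series $P$ in $d$ noncommuting variables let $|P|_R$ be the sum of the moduli of its coefficients, weighted by $R^{\rm degree}$. We call $P$ \emph{entire} if $|P|_R<\infty$ for all $R$. An entire series can be evaluated at any $d$ bounded operators.

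Let $U^\dagger=\Pi^{-1}U^*$ be the adjoint of $U:(\F,\la\cdot,\cdot\ra_D)\to(\F,\la\cdot,\cdot\ra)$, and put $v=U^\dagger\Omega$. Thus $v_n=\Pi_n^{-1}\kappa_{0,n}^*\Omega$. Let $w_n$ be the polynomial with $w_n(G)\Omega=v_n$, and put $w=\sum_nw_n$.

\begin{proposition}\label{w}
The series $w$ is entire, and $\varphi(P(G)w(G))=\tau(P(X))$ for every polynomial $P$.
\end{proposition}
\begin{proof}
For a word $u$ let $Q_u$ be the polynomial such that $Q_u(G)\Omega$ is the basis tensor $e_u$. We have $e_i\otimes e_u=G_ie_u-d_q(e_i)e_u$, and by \eqref{G} the moduli of the coefficients of $d_q(e_i)e_u$ sum to at most $b+b\sqrt d$. Hence $|Q_u|_R\le(R+b+b\sqrt d)^{|u|}$. Now $v_n=0$ for odd $n$, and \eqref{est} gives $|w_{2j}|_R\le C_R^{j+1}|q|^{j(j-1)/2}$ for a constant $C_R$. So $w$ is entire and $w(G)\Omega=v$. Finally,
\[
\varphi(P(G)w(G))=\la P(G)^*\Omega,v\ra_D=\la P(X)^*\Omega,\Omega\ra=\tau(P(X)),
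\]
where the adjoint of $P(G)$ is taken for $\la\cdot,\cdot\ra_D$.
\end{proof}

\section{Von Neumann algebra of type D}

\subsection{Density of the vacuum state}
Let $z$ be the projection onto $\ker U$, orthogonal for $\la\cdot,\cdot\ra_D$.

\begin{proposition}\label{dens}
The operator $w(X)$ is positive and injective, and $y=w(X)^{-1}$ belongs to $L^1(\Gamma_q,\tau)$. The projection $z$ is central in $\M$. The map $(1-z)G_i\mapsto X_i$ extends to an isomorphism $(1-z)\M\cong\Gamma_q$, under which $\varphi$ becomes $\tau(y\,\cdot)$. Moreover $z\Omega\in\ker w(G)$, and the commutant of $z\M$ on $z\F$ has dimension at most $\dim\ker w(G)$.
\end{proposition}
\begin{proof}
We have $UG_i=X_iU$, and $U$ has dense range. So $z\in\M'$, and the polar part $V$ of $U$ is a unitary from $(1-z)\F$ onto $L^2(\Gamma_q)$ with $VG_i=X_iV$. Put $\zeta=V\Omega$ and $y=\zeta\zeta^*\in L^1(\Gamma_q)_+$.

The vector $v=U^\dagger\Omega$ is orthogonal to $\ker U$, so $w(G)z\Omega=zv=0$. Proposition \ref{w} therefore gives $\tau(yP(X)w(X))=\tau(P(X))$ for all $P$, that is, $w(X)y=1$. In the algebra of operators affiliated with a finite von Neumann algebra, a one-sided inverse is an inverse. Thus $w(X)=y^{-1}$.

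Let $T:z\F\to L^2(\Gamma_q)$ be bounded with $TG_i=X_iT$. Then $w(X)Tz\Omega=0$, so $Tz\Omega=0$. As $z\Omega$ is cyclic in $z\F$, we get $T=0$. Hence $z$ commutes with $\M'$ and is central. Finally, $T\mapsto Tz\Omega$ maps the commutant of $z\M$ injectively into $\ker w(G)$.
\end{proof}

\subsection{A division lemma}\label{sdiv}
For $t\in\R$ let $\F_t$ be the completion of $\Ff$ for $\|\xi\|_t=\|e^{tN}\xi\|$. Since $d<\infty$, the inclusion $\F_t\subset\F_s$ is compact for $t>s$. Fix $\delta>0$ with $|q|\le e^{-4\delta}$. We call an operator \emph{smoothing} if it is bounded from $\F_{-2\delta}$ to $\F_{2\delta}$. An operator which shifts the degree by a fixed amount and has norm $O(|q|^n)$ on $H^{\otimes n}$ is smoothing. The $X_i$ and $G_i$ are bounded on every $\F_t$, and $G_i-X_i$ is smoothing. Since $w$ is entire, telescoping each monomial shows that
\begin{equation}\label{smooth}
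w(G)-w(X)\quad\text{is smoothing.}
\end{equation}

By (A1), $\Lambda=\sum_jr_j^*r_j$ satisfies $\omega\le\Lambda\le b$ on $\Omega^\perp$. Put $B_j=r_j\Lambda^{-1/2}$ on $\Omega^\perp$ and $B_j\Omega=0$. Then $B_j$ lowers the degree by one and $\sum_jB_j^*B_j=1-P_\Omega$. Writing $B_u$ for the product along a word $u$, we get
\begin{equation}\label{shift}
\sum_j\|B_j\xi\|_\delta^2\le e^{-2\delta}\|\xi\|_\delta^2,\quad
\sum_{|u|=n}\|B_u\xi\|^2=\sum_{k\ge n}\|\xi_k\|^2,\quad
\sum_{|u|=n}|\la\Omega,B_u\xi\ra|^2=\|\xi_n\|^2 .
\end{equation}
By \eqref{comm}, $[a_i^*,\Lambda]=-r_i^*q^N$. Expanding $\Lambda^{-1/2}$ in powers of $1-\Lambda/b$, which has norm less than $1$ on $\Omega^\perp$, we see that $[a_i^*,\Lambda^{-1/2}]$ is $O(|q|^n)$ on $H^{\otimes n}$. So is its adjoint. Hence $[X_i,B_j]$ is smoothing, and by the Leibniz rule so is $[w(X),B_j]$.

The operator $w(X)$ is not known to be invertible. The next lemma uses only that its inverse is integrable.

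\begin{lemma}\label{div}
There are $\gamma,C>0$ such that every $\xi\in\F$ with $w(X)\xi\in\F_\delta$ lies in $\F_\gamma$ and satisfies $\|\xi\|_\gamma\le C\|w(X)\xi\|_\delta$.
\end{lemma}
\begin{proof}
Write $w=w(X)$ and $\mathcal E=\{\xi\in\F:w\xi\in\F_\delta\}$. By (A3), each $g\in\F_\delta$ is an element of $\Gamma_q$ of operator norm at most $C\|g\|_\delta$. So $yg\in L^1(\Gamma_q)$. By (A3) again, an element $f\in L^1(\Gamma_q)$ has components $f_n\in H^{\otimes n}$, defined by $\la\eta,f_n\ra=\tau(W_\eta(X)^*f)$, with $\|f_n\|\le C_q^{3/2}(n+1)\|f\|_1$. Thus $Yg=yg$ defines a bounded operator $Y:\F_\delta\to\F_{-\delta}$, and $Yw\xi=\xi$ for $\xi\in\mathcal E$.

On $\F_\delta$ define
\[
A_j=B_j+[w,B_j]Y .
\]
The second term is compact. For $\xi\in\mathcal E$ we have $B_j\xi\in\mathcal E$ and $A_jw\xi=wB_j\xi$. So the closure $\mathcal V$ of $w\mathcal E$ in $\F_\delta$ is invariant under each $A_j$. For $g\in\mathcal V$ put
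\[
p_n(g)=\Big(\sum_{|u|=n}\|A_ug\|_\delta^2\Big)^{1/2},\qquad\beta_n=\sup\{p_n(g):g\in\mathcal V,\ \|g\|_\delta\le1\}.
\]
Then $p_{n+k}(g)\le\beta_np_k(g)$, so $(\beta_n)$ is submultiplicative.

\emph{Step 1: $p_n(g)\to0$ for $g=w\xi$ with $\xi\in\mathcal E$.} We have $A_jA_ug=B_jA_ug+[w,B_j]B_u\xi$. By \eqref{shift},
\[
p_{n+1}(g)\le e^{-\delta}p_n(g)+C\Big(\sum_{k\ge n}\|\xi_k\|^2\Big)^{1/2}.
\]
The last term tends to $0$, and the claim follows.

\emph{Step 2: $\beta_n<1$ for some $n$.} Suppose that $\beta_n\ge1$ for all $n$. Then $\beta_{n-1}\le e^{\delta/2}\beta_n$ for infinitely many $n$, since otherwise $\beta_n$ would decay exponentially. For these $n$ choose unit vectors $g^{(n)}\in\mathcal V$ with $p_n(g^{(n)})/\beta_n\to1$. Passing to a subsequence, $g^{(n)}\to g$ weakly in $\mathcal V$. Then $\limsup\|g^{(n)}-g\|_\delta\le1$, because $\mathcal V$ is a Hilbert space. Since $A_j-B_j$ is compact, \eqref{shift} gives $\limsup p_1(g^{(n)}-g)\le e^{-\delta}$.

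The seminorms $p_n/\beta_n$ are bounded by $\|\cdot\|_\delta$, and by Step 1 they tend to $0$ on a dense subspace of $\mathcal V$. So $p_n(g)/\beta_n\to0$. Therefore
\[
1=\lim\frac{p_n(g^{(n)})}{\beta_n}\le\limsup\frac{\beta_{n-1}}{\beta_n}\,p_1(g^{(n)}-g)\le e^{-\delta/2},
\]
a contradiction.

By submultiplicativity, $\beta_n\le Ce^{-2\gamma n}$ for some $\gamma>0$. For $\xi\in\mathcal E$ we have $B_u\xi=YA_uw\xi$. The last identity in \eqref{shift} now gives $\|\xi_n\|\le Cp_n(w\xi)\le C'e^{-2\gamma n}\|w\xi\|_\delta$, which proves the lemma.
\end{proof}

\begin{corollary}\label{ker}
The kernel of $w(G)$ in $\F$ is finite dimensional and contained in $\F_\gamma$.
\end{corollary}
\begin{proof}
If $w(G)\xi=0$, then $w(X)\xi=(w(X)-w(G))\xi$. By \eqref{smooth} and Lemma \ref{div}, $\|\xi\|_\gamma\le C\|\xi\|$. So the unit ball of the kernel is compact.
\end{proof}

\subsection{Wick's formula on the von Neumann algebra}\label{smain}
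Let $\Theta_n$ be the norm of the functional $\xi\mapsto\varphi(W_\xi(G))$ on $H^{\otimes n}\subset\F$. It can be computed from \eqref{wick}.

\begin{theorem}\label{main}
Let $-1<q<1$ and $2\le d<\infty$.
\begin{enumerate}[\rm(1)]
\item There are an integer $m\ge0$, nonzero positive finite rank operators $\varrho_1,\dots,\varrho_m$ on $\ell^2$, and an isomorphism $\M\cong\Gamma_q\oplus\B(\ell^2)^{\oplus m}$ under which the first component of $G_i$ is $X_i$ and
\[
\varphi(T_0\oplus T_1\oplus\dots\oplus T_m)=\tau\big(w(X)^{-1}T_0\big)+\sum_{k=1}^m\Tr(\varrho_kT_k).
\]
\item The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $m=0$;
\item $\M$ is a factor;
\item $\Omega$ is separating for $\M$;
\item $\tau(w(X)^{-1})=1$;
\item $\|P(G)\|_D=\|P(X)\|$ for every polynomial $P$;
\item $\limsup_n\Theta_n^{1/n}\le1$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Proposition \ref{dens} and Corollary \ref{ker}, the commutant of $z\M$ is finite dimensional. So $z\M$ is a finite direct sum of type I factors, each acting with finite multiplicity. The vector $z\Omega$ therefore has a finite rank density on each of them. These densities are nonzero because $\Omega$ is cyclic.

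It remains to show that these factors are infinite dimensional. Otherwise $\M$ has a finite dimensional invariant subspace $L\ne0$. It is spanned by eigenvectors of $G_2$. By \eqref{Z} and Theorem \ref{inverse}, $Z_1G_2=X_2Z_1$ on $\F$. Since $X_2$ has no eigenvalue, $Z_1L=0$. Then $P_\Omega=Z_1G_1-X_1Z_1$ vanishes on $L$, which contradicts the cyclicity of $\Omega$.

(2) The equivalence of (a)--(d) follows from (1). Indeed $\Gamma_q$ is a factor, $\tau(w(X)^{-1}\,\cdot)$ is faithful on it, and a finite rank density is nonzero but not faithful on $\B(\ell^2)$. Clearly (a) implies (e), and (e) implies (f) by (A3).

Assume (f). The functional $f(\xi)=\varphi(W_\xi(G))$ then extends boundedly to $\F_\gamma$. The components $\Op(\kappa_{k,n})$ of $U$ do not raise the degree, so by \eqref{est} $U$ is bounded on $\F_\gamma$. The identity $f(U\xi)=\la\Omega,\xi\ra_D$ holds on $\Ff$, hence on $\F_\gamma$. By Corollary \ref{ker} we may take $\xi=z\Omega$. As $Uz\Omega=0$, we get $\|z\Omega\|_D^2=0$, so $z=0$.
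\end{proof}

\begin{corollary}
For $2\le d<\infty$ the algebra $\M$ is semifinite, is not injective, and has the weak$^*$ complete metric approximation property.
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with \cite{Nou04} and \cite{Avs,Was}.
\end{proof}

\subsection{Appearance of the type I part}\label{strans}
\begin{theorem}\label{trans}
Let $2\le d<\infty$.
\begin{enumerate}[\rm(1)]
\item If $|q|(1-|q|)d\ge25\,C_q^{3/2}$, then $m\ge1$.
\item If $q>0$, the involution preserves $H_\R$, and $d>2+q^{-1}+q^{-2}+q^{-3}+q^{-4}$, then $m\ge1$.
\item Let $q\to0$ and $|q|d\to\lambda\in[0,\infty)$ along a sequence, with arbitrary involutions. If $\lambda<1$, then eventually $m=0$. If $\lambda>1$, then eventually $m=1$, and $\Tr\varrho_1\to1-\lambda^{-2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Example \ref{low}, $\varphi(W_\xi(G))=\la\Omega,U^{-1}\xi\ra=-\kappa_{0,4}\xi$ for $\xi\in H^{\otimes4}$. Since $P_4\le24$, we get $\Theta_4\ge|q|(1-|q|)d/\sqrt{24}$. If $m=0$, then $\Theta_4\le5C_q^{3/2}$ by (A3). As $5\sqrt{24}<25$, the claim follows.

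\medskip
(2) Choose the basis so that $\overline e_i=\epsilon_ie_i$ with $\epsilon_i=\pm1$, and put $\alpha=\epsilon_dq^2$. Below $i,j<d$, and $\xi$ lies in the algebraic Fock space over $e_1,\dots,e_{d-1}$. By \eqref{G},
\[
G_i(\xi\otimes e_d)=\big((X_i+\alpha c_i)\xi\big)\otimes e_d .
\]
Define $V$ on that space by $V\Omega=\Omega$ and $Va_i^*=(a_i^*+\alpha c_i)V$. By \eqref{comm}, $a_ic_j=qc_ja_i$, so
\[
a_i(a_j^*+\alpha c_j)-q(a_j^*+\alpha c_j)a_i=\delta_{ij}.
\]
Induction on the degree gives $Va_i=a_iV$, and hence $VX_i=(X_i+\alpha c_i)V$. Thus $f(\xi):=\la\Omega,V\xi\ra$ equals $\la e_d,W_\xi(G)e_d\ra_D$. Since $c_i=\epsilon_ia_i$ on $H$, we also have $f(a_i^*\xi)=\alpha\epsilon_if(a_i\xi)$.

Let $f_n$ be the vector representing $f$ in degree $n$. Then $a_if_{n+2}=\alpha\epsilon_ia_i^*f_n$. Put $s_n=\sum_{i<d}\|a_if_n\|^2$, so that $s_n\le\|f_n\|^2/(1-q)$ by (A1). By \eqref{comm},
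\[
s_{n+2}=q^4\big((d-1)\|f_n\|^2+qs_n\big)\ge q^4\big((d-1)(1-q)+q\big)s_n,\qquad s_2=q^4(d-1)>0.
\]
The hypothesis on $d$ says that the factor in front of $s_n$ exceeds $1$. So $\|f_{2n}\|$ grows exponentially. If $m=0$, then (A3) would give $\|f_n\|=O(n)$.

\medskip
(3) We write $o(1)$ for operators and vectors whose norms tend to $0$, and $C$ for constants independent of the term of the sequence. Define $\theta\in H^{\otimes4}$ by $\kappa_{0,4}=-\la\theta,\cdot\ra\Omega$, and put $T\xi=\xi\otimes\theta$. By (A2), $\Op(\kappa_{0,4})=-T^*$. By (A1) and Example \ref{low}, $\|\theta\|\to\lambda$ and $T^*T=\lambda^2+o(1)$.

We have $|q|\sqrt d\to0$. For $j\ge3$ the bound \eqref{est} is at most $(C|q|\sqrt d)^j$. With Example \ref{low} and Proposition \ref{equiv} this gives
\begin{equation}\label{approx}
U=1-T^*+o(1),\quad v_0=\Omega,\quad v_2=0,\quad v_4=-\theta+o(1),\quad\sum_{n>4}C^n\|v_n\|\to0 .
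\end{equation}
If $\lambda<1$, then $U$ is eventually invertible, so $z=0$. Assume from now on that $\lambda>1$.

\emph{Step 1: the mass.} We have $T=\lambda S+o(1)$, where $S$ is an isometry raising the degree by $4$. Since $\Pi=1+o(1)$,
\[
UU^\dagger=1+\lambda^2-\lambda(S+S^*)+o(1)\ge(\lambda-1)^2-o(1).
\]
The operator $UU^\dagger$ commutes with $\Gamma_q$ and sends $\Omega$ to $Uw(G)\Omega=w(X)\Omega$. So it is right multiplication by $w(X)$, and $w(X)\ge(\lambda-1)^2-o(1)$. The vacuum distribution of $S+S^*$ is the semicircle law. Hence
\[
\tau(w(X)^{-1})\to\int_{-2}^2\frac{\sqrt{4-t^2}}{1+\lambda^2-\lambda t}\,\frac{dt}{2\pi}=\lambda^{-2}.
\]
In particular $m\ge1$ eventually.

\emph{Step 2: $[T^*,W_\theta(X)]=\lambda^2P_\Omega+o(1)$.} Up to $o(1)$, the coefficient of $e_h\otimes e_i\otimes e_j\otimes e_k$ in $\theta$ is $q\la\overline e_j,e_h\ra\la\overline e_k,e_i\ra$. So $\theta$, viewed as a matrix with rows indexed by its first one, two or three letters, has operator norm at most $|q|\sqrt d+o(1)=o(1)$.

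In the formula (A3) for $W_\theta(X)$, the term of a set $I$ is $q^{\inv(I)}$ times the product of a row of creation operators, a matrix of coefficients of $\theta$ and a column of annihilation operators. By (A1) the rows and columns have norm at most $C$. So all terms are $o(1)$ except two. One is a polynomial in the $a_i$, which commutes with $T^*$. The other is $L\xi=\theta\otimes\xi$.

For $\xi\in H^{\otimes n}$ expand $T^*L\xi=-\Op(\kappa_{0,4})(\theta\otimes\xi)$ as a sum over sets $I$ of four positions. The sets disjoint from $\{1,2,3,4\}$ give $LT^*\xi$. Group the others according to $I_0=I\cap\{1,2,3,4\}$. The number $e$ of pairs $i<j$ with $i\in I_0$ and $j\notin I$ is constant in each group. By (A1) and (A2), a group has norm at most $C|q|^e$, uniformly in $n$. If $e=0$, then $n\le3$ and $I$ consists of the last four positions. For $n=1,2,3$ this term factors through one of the three matrices above, so it is $o(1)$. For $n=0$ it is $\|\theta\|^2P_\Omega$. This proves Step 2.

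\emph{Step 3: the kernel.} For $\eta\in\Ff$ of degree at most $n$ put $E(\eta)=W_\eta(G)-W_\eta(X)$. Then $UE(\eta)=[W_\eta(X),U]$, so
\[
E(\eta)=\sum_{k=0}^n(1-U)^k[W_\eta(X),U]+(1-U)^{n+1}E(\eta).
\]
The operator $E(\eta)$ shifts degrees by amounts in $[-n,n]$, and $1-U$ lowers them by at least $2$. Hence $E(\eta)$ is the sum of the homogeneous components, with shifts in $[-n,n]$, of the sum over $k$. Taking a homogeneous component is a contraction, being an average over conjugations by $e^{itN}$. By (A3) it follows that $\|E(\eta)\|\le C^{n+1}\|\eta\|$. By Step 2 and $(1-U)P_\Omega=0$, it also follows that $E(\theta)=\lambda^2P_\Omega+o(1)$.

Now $w_n=W_{Uv_n}$ and $E(\Omega)=0$. So \eqref{approx} gives
\[
w(G)=w(X)-E(\theta)+o(1)=w(X)-\lambda^2P_\Omega+o(1).
\]
By Step 1, $w(G)$ is eventually injective on $\Omega^\perp$. Thus $\dim\ker w(G)\le1$, and $m\le1$ by Proposition \ref{dens}.
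\end{proof}

\begin{corollary}
For every $\epsilon\in(0,1)$ there is $d_0$ such that the following holds for $d_0\le d<\infty$. If $|q|\le(1-\epsilon)/d$, then $\M\cong\Gamma_q$. If $(1+\epsilon)/d\le|q|\le1-\epsilon$, then $\M$ is not a factor. If the involution preserves $H_\R$, then $\M$ is not a factor for any $q\in[(1+\epsilon)/d,1)$.
\end{corollary}
\begin{proof}
Take a sequence of counterexamples with $d\to\infty$, and pass to a subsequence along which $|q|d$ converges in $[0,\infty]$. If the limit is finite, apply Theorem \ref{trans}(3). Otherwise apply (1) to the terms with $|q|\le1-\epsilon$ and (2) to the terms with $q>1-\epsilon$.
\end{proof}

\subsection{Infinitely many generators}\label{sinf}
The proof below averages quadratic polynomials, as is done for the $t$-Gaussian operators in \cite{Wys06}. In this subsection norms refer to $\la\cdot,\cdot\ra_D$.

\begin{theorem}
If $H_\R$ is infinite dimensional and $q\ne0$, then $\M$ is the algebra of all bounded operators on the Fock space of type D.
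\end{theorem}
\begin{proof}
Write $d_i=d_q(e_i)$ and $\sigma_{ij}=\la e_i,\overline e_j\ra$. The commutation relations of \cite[Section 3.3]{BEH} read
\[
d_id_j^*=\delta_{ij}+qd_j^*d_i+\sigma_{ij}q^{2N}J+E_{ij},
\]
where $E_{ij}x=q\la e_i,\overline x\ra\overline e_j$ for $x\in H$, and $E_{ij}=0$ in the other degrees.

By \eqref{R}, $\widehat P_n^2\le4b^2(1\otimes\widehat P_{n-1})^2$, and so $\widehat P_n\le2b(1\otimes\widehat P_{n-1})$. Thus the row $(d_i^*)_i$ is bounded. For a finite matrix $A$ it follows that the sums of $A_{ij}d_i^*d_j^*$, $A_{ij}d_id_j$, $A_{ij}d_i^*d_j$, $A_{ij}d_j^*d_i$ and $A_{ij}E_{ij}$ over $i,j$ have norm at most $2b\|A\|_{\rm HS}$.

For a finite set $I$ of indices put $s=\sum_{i,j\in I}|\sigma_{ij}|^2$, and let $A_{ij}=\sigma_{ji}/s$ for $i,j\in I$. Then $\sum A_{ij}\sigma_{ij}=1$ and $\|A\|_{\rm HS}=s^{-1/2}$. Moreover $s\to\infty$ as $I$ increases. Hence
\[
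\sum_{i,j\in I}A_{ij}(G_iG_j-\delta_{ij})\longrightarrow q^{2N}J
\]
in norm. The kernel of $q^{2N}J$ is $\C\Omega$, so $P_\Omega\in\M$. Since $\Omega$ is cyclic, the theorem follows.
\end{proof}

\begin{center}
Open problems
\end{center}
\begin{enumerate}[\rm(1)]
\item Is $m\le1$ for all $q$ and all finite $d\ge2$? It would suffice to show that $\dim\ker w(G)\le1$.
\item For fixed $d$, is the set of $q$ for which $\M$ is a factor an interval? Theorem \ref{trans} gives no information when $q$ is close to $-1$.
\end{enumerate}

\end{document}
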